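\documentclass[preprintnumbers,superscriptaddress,showkeys]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb,bm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Optimal bound and counting rule for the entanglement entropy in $\pi^+p$ elastic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, without a dynamical model, how a resonance shapes the von Neumann entropy of the spin-density matrix in $\pi^+p$ and any other spin-0--spin-1/2 elastic scattering. A recent tree-level study associated low entropy with $\Delta^{++}$ dominance and proposed entropy dips as a signal of resonances. We prove that dominance forces \textit{high} entropy. If one partial wave carries a fraction $x\ge1/2$ of the elastic cross-section, the mean entropy is at least $h(\frac12+\sqrt{x(1-x)})$, with $h$ the binary entropy, and this bound is optimal even under exact elastic unitarity. We then turn the proposed signal into a counting rule. A resonance of orbital angular momentum $l$ that dominates a constant $S$-wave background produces exactly $2l$ zeros of the entropy, $l$ on each side of its mass, and their topological charges distinguish $J=l+\frac12$ from $J=l-\frac12$. Under explicit conditions, an exact count also holds for angle- and energy-dependent backgrounds. For $\pi^+p$, the mean entropy at the $\Delta(1232)$ exceeds $72\%$ of its maximum. Mild empirical inputs further imply a point of complete disentanglement between threshold and the resonance, with or without the Coulomb interaction.
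\end{abstract}
\keywords{von Neumann entropy, $\pi^+p$ elastic scattering, $\Delta$ resonance, spin-density matrix, partial waves, winding number.}
\maketitle

%--------------------------------------------------
\section{Introduction}
%--------------------------------------------------
Much of the baryon spectrum has been established through pion-nucleon elastic scattering, and the $\Delta(1232)$ in the $\pi^+p$ channel remains the cleanest example of an isolated baryon resonance~\cite{Hoehler,Workman}. Entanglement has recently been used to characterize hadronic and photon-induced reactions~\cite{Beane,Miller,Low,Hatta}. In this context, Nam~\cite{Nam} treated the initial and final proton spins in $\pi^+p$ scattering as two qubits and computed the von Neumann entropy of their spin-density matrix (SDM) in a tree-level effective Lagrangian model. The entropy was relatively low in the $\Delta^{++}$ region and showed valley-like dips. That work attributed the low entropy to the resonance and suggested that such dips could reveal hidden states. It left open which features are model independent, and what a dip says about the resonance behind it.

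Earlier work on polarization supplies the tools for these questions. The observables of $\pi N$ scattering lie on a Bloch sphere, as recently formulated with density matrices by Wunderlich and Tabakin~\cite{WT}. Barrelet~\cite{Barrelet} combined the two transversity amplitudes into one function of $e^{i\theta}$ (see also Ref.~\cite{Bowcock}). For a single partial wave, the zeros of this function lie on one side of the unit circle, and a zero crossing the circle means complete polarization. Plattner and Bacher~\cite{Plattner} used a continuity argument to establish such points in nucleon-$^4$He scattering. These arguments give existence, but we know of no earlier theorem that fixes the exact number of such points for a resonance of arbitrary spin.

In this study, we prove two statements that require neither a Lagrangian nor a truncation of the partial-wave series. The first is the best possible lower bound on the mean entropy in terms of the cross-section fraction of one partial wave. It shows that a dominant resonance drives the entropy toward its maximum, which reverses the interpretation in Ref.~\cite{Nam}. The second is an exact count of the entropy zeros that a resonance produces by interfering with its background. The number and charges of the zeros determine $J^P$, so the diagnostic proposed in Ref.~\cite{Nam} holds in a quantitative form. All results are analytic.

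Section~II introduces the partial-wave basis, and Sec.~III expresses the entropy and a winding number through the SDM. In Sec.~IV, we derive the two results and apply them to $\pi^+p$ scattering. Section~V gives a summary, and the technical proofs are collected in the Appendix.

%--------------------------------------------------
\section{Theoretical Framework}
%--------------------------------------------------
By rotational and parity invariance, the center-of-mass (c.m.) amplitude at energy $W$ and momentum $k$ is $\mathcal{M}=f+ig\,\bm{\sigma}\cdot\hat{\bm{n}}$, with $\hat{\bm{n}}$ the normal to the scattering plane~\cite{Hoehler}. We label the partial waves by one integer $\nu$:
\begin{equation}
l=|\nu|,\qquad J=|\nu+\tfrac12|,\qquad d_\nu=J+\tfrac12 .
\end{equation}
Thus $\nu=\pm l$ for $J=l\pm\frac12$, and $\nu=0,-1,1$ are the $S_{31}$, $P_{31}$, and $P_{33}$ waves of $\pi^+p$. With $z=\cos\theta$, the standard expansions of $f$ and $g$ combine into Barrelet's function
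\begin{equation}
F(W,\theta)\equiv k(f+ig)=\sum_{\nu}T_\nu(W)\,\Phi_\nu(\theta),\qquad
\Phi_\nu(\theta)=d_\nu P_l(z)+i\sgn(\nu)\sin\theta\,P_l'(z),
\label{eq:F}
\end{equation}
which we regard as a $2\pi$-periodic function of $\theta$. For an elastic wave, $T_\nu=e^{i\delta_\nu}\sin\delta_\nu$. The eigenvalues of $k\mathcal{M}$ at a physical angle $0\le\theta\le\pi$ are $F_\pm=F(W,\pm\theta)$.

We write $\overline{X}=\frac14\int_{-\pi}^{\pi}X|\sin\theta|\,d\theta$. The orthogonality of the $P_l$ and of the $\sin\theta P_l'$ gives
\begin{equation}
\overline{\Phi_\mu\Phi_\nu^*}=d_\nu\delta_{\mu\nu},\qquad \Phi_\nu(-\theta)=\Phi_\nu(\theta)^*,
\label{eq:orth}
\end{equation}
and the $\Phi_\nu$ form a complete set. The elastic cross-section and the fraction carried by each wave are
\begin{equation}
\sigma_\mathrm{el}=\frac{4\pi}{k^2}\sum_\mu d_\mu|T_\mu|^2,\qquad
x_\nu=\frac{d_\nu|T_\nu|^2}{\sum_\mu d_\mu|T_\mu|^2}.
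\end{equation}

We need three properties of the basis functions, which are proved in Appendix~A:
\begin{itemize}
\item[(P1)] $|\Phi_\nu|\le d_\nu$, and $m_\nu\equiv\min_\theta|\Phi_\nu|$ obeys $m_\nu^2\ge\max(1,d_\nu/2)$.
\item[(P2)] For $\nu\ne0$, there is a constant $c_\nu\ge l$ such that $|\partial_\theta\ln\Phi_\nu-ic_\nu\sgn\nu|<\frac34c_\nu$ for all $\theta$.
\item[(P3)] $\Phi_\nu$ winds $\nu$ times around the origin in one period. For $\nu\neq0$, its phase is strictly monotonic.
\end{itemize}

%--------------------------------------------------
\section{Spin-density matrix and entanglement entropy formalism}
%--------------------------------------------------
\subsection{Transversity basis and von Neumann entropy}
%--------------------------------------------------
The SDM of Ref.~\cite{Nam} is the pure two-qubit state $\rho_{s_is_f;s_i's_f'}\propto\mathcal{M}_{s_is_f}\mathcal{M}^*_{s_i's_f'}$, and $S_\mathrm{SDM}$ is the entropy of either reduced matrix. A change of spin basis acts on each qubit separately and leaves the entropy unchanged. We may therefore quantize both spins along $\hat{\bm{n}}$, where the state is proportional to $F_+|\!\uparrow\uparrow\rangle+F_-|\!\downarrow\downarrow\rangle$. We define
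\begin{equation}
I=\frac{|F_+|^2+|F_-|^2}{2}=k^2\frac{d\sigma}{d\Omega},\qquad
A_y=\frac{|F_+|^2-|F_-|^2}{2I},\qquad
\rho_{14}=\frac{F_+F_-^*}{2I}\equiv\frac{C}{2}\,e^{i\beta}.
\end{equation}
Here, $A_y$ is the analyzing power, $\beta$ is the spin-rotation angle up to a sign convention, and $C=\sqrt{1-A_y^2}$ is the concurrence. The reduced matrices have the eigenvalues $(1\pm A_y)/2$. With $h(p)=-p\ln p-(1-p)\ln(1-p)$, we have
\begin{equation}
S_\mathrm{SDM}=h\!\left(\frac{1+A_y}{2}\right)=E(C),\qquad
E(C)\equiv h\!\left(\frac{1+\sqrt{1-C^2}}{2}\right).
\label{eq:S}
\end{equation}
The function $E$ is increasing and convex on $[0,1]$~\cite{Wootters}. The mean entropy per scattering event is
\begin{equation}
\langle S_\mathrm{SDM}\rangle=\frac{1}{\sigma_\mathrm{el}}\int d\Omega\,\frac{d\sigma}{d\Omega}\,S_\mathrm{SDM},
\end{equation}
and $\langle C\rangle$ is defined in the same way.

%--------------------------------------------------
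\subsection{Entropy zeros and winding number}
%--------------------------------------------------
Whenever we discuss zeros, we assume that $F$ is continuous and that $d\sigma/d\Omega>0$ in the region considered, since the SDM is undefined where the cross-section vanishes. The entropy zeros $(W,|\theta|)$ are then in one-to-one correspondence with the zeros $(W,\theta)$ of $F$.

The \textit{charge} $q$ of an isolated entropy zero is the winding number of $\rho_{14}$ along a small counterclockwise loop around it in the $(W,\theta)$ plane. It equals the winding number of $F$ around the corresponding zero, because for $\theta<0$ the reflection and the complex conjugation each reverse the sign. A zero is \textit{simple} if the Jacobian $\im(\partial_WF^*\,\partial_\theta F)$ is nonzero, and $q$ is then its sign.

At $\theta=0$ and $\pi$, we have $F_+=F_-$ and $\rho_{14}=\frac12$. At any energy without an entropy zero, the quantity
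\begin{equation}
n(W)=\frac{\beta(W,\pi)-\beta(W,0)}{2\pi}=\frac{1}{2\pi}\int_{\theta=-\pi}^{\pi}d\arg F
\end{equation}
is therefore an integer. It is fixed by the SDM and does not depend on the unmeasurable overall phase of $\mathcal{M}$. Following $\rho_{14}$ around the rectangle $[W_1,W_2]\times[0,\pi]$, we see that $n(W_1)\ne n(W_2)$ forces an entropy zero inside it. If the zeros are isolated, then
\begin{equation}
\sum_{W_1<W<W_2}q=n(W_2)-n(W_1).
\label{eq:sum}
\end{equation}
Adding a function of everywhere smaller modulus does not change a winding number. Hence, by (P1) and (P3),
\begin{equation}
\sum_{\mu\ne\nu}d_\mu|T_\mu|<m_\nu|T_\nu|\quad\Longrightarrow\quad n(W)=\nu.
\label{eq:dom}
\end{equation}
Equations~(\ref{eq:sum}) and (\ref{eq:dom}) recast the reasoning of Refs.~\cite{Barrelet,Plattner} in terms of the SDM. They bound the number of zeros from below only.

%--------------------------------------------------
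\section{Analytic results and Discussions}
%--------------------------------------------------
\subsection{Optimal bound on the mean entropy}
%--------------------------------------------------
\noindent\textbf{Result 1.} \textit{For every amplitude with $0<\sigma_\mathrm{el}<\infty$,}
\begin{equation}
\langle S_\mathrm{SDM}\rangle\ge E(\chi),\qquad \chi=\Big|\sum_\mu x_\mu\,e^{2i\arg T_\mu}\Big|.
\label{eq:chi}
\end{equation}
\textit{In particular, if one wave has $x_\nu=x\ge\frac12$, then}
\begin{equation}
h\!\left(\tfrac12+\sqrt{x(1-x)}\right)\le\langle S_\mathrm{SDM}\rangle\le\ln2 .
\label{eq:bound}
\end{equation}
\textit{Neither end can be improved. For every $\nu$ and every $x\in[\frac12,1)$, the values of $\langle S_\mathrm{SDM}\rangle$ are dense in this interval, even among purely elastic unitary amplitudes with finitely many waves and $\delta_\nu=\pi/2$.}
\medskip

To derive the bound, we note that $IC=|F(\theta)F(-\theta)|$. Equation~(\ref{eq:orth}) then gives
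\begin{equation}
\overline{IC}\ \ge\ \left|\,\overline{F(\theta)F(-\theta)}\,\right|=\Big|\sum_\mu d_\mu T_\mu^2\Big|,\qquad
\overline{I}=\sum_\mu d_\mu|T_\mu|^2,
\end{equation}
so that $\langle C\rangle\ge\chi$. Since $E$ is convex and increasing, Jensen's inequality yields $\langle S_\mathrm{SDM}\rangle\ge E(\langle C\rangle)\ge E(\chi)$. The triangle inequality gives $\chi\ge2x-1$, and $E(2x-1)$ is the left-hand side of Eq.~(\ref{eq:bound}). The optimality is proved in Appendix~B.

The partial waves here play the role of the ``magic basis'' of two-qubit states~\cite{Wootters}. The function in Eq.~(\ref{eq:bound}) is the one that Bennett \textit{et al.}~\cite{Bennett} found for the overlap with a maximally entangled state. What Result~1 adds is that a cross-section fraction can replace this overlap, and that unitarity permits no stronger bound.

Equation~(\ref{eq:chi}) shows that $S_\mathrm{SDM}=\ln2$ at every angle when all waves share one phase modulo $\pi$. This is the case for a pure resonance of any spin. It is also the case for the full $s$-channel $\Delta^{++}$ term of Ref.~\cite{Nam}, including its off-shell spin-1/2 parts, because that term is a real tree amplitude divided by one complex denominator. The $\Delta^{++}$ term alone therefore cannot lower the entropy, and any dip requires interference between waves of different phases.

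%--------------------------------------------------
\subsection{Counting rule for the entropy zeros}
%--------------------------------------------------
We now place a resonance in a wave $\nu\ne0$ on a background:
\begin{equation}
F=r(W)\left[\frac{\Phi_\nu(\theta)}{\epsilon-i}+B(\epsilon,\theta)\right],\qquad G\equiv\frac{\Phi_\nu}{B}.
\label{eq:res}
\end{equation}
Here, $r\ne0$ is smooth and contains the elasticity and the phase of the residue. The variable $\epsilon(W)$ is smooth and real, with $d\epsilon/dW<0$ and $\epsilon(M_R)=0$. Examples are the Breit-Wigner form $\epsilon=2(M_R-W)/\Gamma$ and the elastic form $r=1$, $\epsilon=\cot\delta_\nu$.

\medskip
\noindent\textbf{Result 2.} \textit{(a) Let $B$ be a constant with $0<|B|<m_\nu$. As $\epsilon$ runs over the real line, $S_\mathrm{SDM}$ has exactly $2l$ zeros, all simple. Of these, $l$ lie below $M_R$ and have charge $\sgn\nu$, and $l$ lie above $M_R$ and have charge $-\sgn\nu$.}

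\textit{(b) Let $B(\epsilon,\theta)$ be continuously differentiable and nonzero for $|\epsilon|\le\epsilon_0$, with winding number $\nu_B$ in $\theta$. Suppose that $|G|<|\epsilon-i|$ at $\epsilon=\pm\epsilon_0$, and that throughout this window}
\begin{equation}
|G|\ge4,\qquad |\re\partial_\theta\ln G|<\tfrac78\,|\partial_\theta\ln G|,\qquad |\epsilon-i|\,|\partial_\epsilon\ln B|\le\tfrac14 .
\label{eq:cond}
\end{equation}
\textit{Then $S_\mathrm{SDM}$ has exactly $2|\nu-\nu_B|$ zeros in the window, all simple. Half lie below $M_R$ and have charge $\sgn(\nu-\nu_B)$. The others lie above $M_R$ and have the opposite charge.}
\medskip

In both cases, $F$ is a nonvanishing multiple of $H=\epsilon-i+G$, so the zeros are the solutions of
\begin{equation}
\im G=1,\qquad \epsilon=-\re G .
\label{eq:zero}
\end{equation}
Let $D=\im(\partial_\epsilon H^*\,\partial_\theta H)$. A zero with $D\ne0$ is simple, and its charge is $q=-\sgn D$ because $d\epsilon/dW<0$.

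For (a), $\im G-1$ is a real trigonometric polynomial of degree at most $l$. By (P3), the phase of $G$ makes $l$ monotonic turns, and $|G|>1$ by assumption. Thus $\im G-1$ is negative when the phase is $0$ or $\pi$, and positive when it is $\pi/2$. Each turn therefore contains one root with $\re G>0$ and one with $\re G<0$. A nonzero trigonometric polynomial of degree at most $l$ has at most $2l$ roots per period, counted with multiplicity. Hence these are all the roots, and each is simple.

At a root with $\re G>0$, the direction of the sign change shows that $D=\partial_\theta\im G$ has the sign of $\nu$. Such a root has $\epsilon<0$, that is, $W>M_R$, and its charge is $-\sgn\nu$. Both signs are reversed when $\re G<0$, which proves (a).

For (b), we show that all zeros on one side of $M_R$ have the same charge. Put $L=\partial_\theta\ln G$. By the second condition in Eq.~(\ref{eq:cond}), $\im L$ never vanishes. Its integral over a period is $2\pi(\nu-\nu_B)$, so its sign is $s=\sgn(\nu-\nu_B)$. At a zero, $G=i-\epsilon$, and $\partial_\epsilon G=-G\,\partial_\epsilon\ln B$ gives
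\begin{equation}
D=|G|\im(UL),\qquad U=\frac{i-\epsilon}{|G|}-|\epsilon-i|\,(\partial_\epsilon\ln B)^* .
\end{equation}
The first term of $U$ has unit modulus and, since $|G|\ge4$, makes an angle of at most $\arcsin\frac14$ with the real direction $-\sgn\epsilon$. The second term has modulus at most $\frac14$, so it rotates $U$ by at most another $\arcsin\frac14$. The angle between $L$ and $is$ is less than $\arcsin\frac78$. Because
\begin{equation}
2\arcsin\tfrac14+\arcsin\tfrac78=\frac{\pi}{2},
\end{equation}
$D$ is nonzero and has the sign of $-s\epsilon$. Every zero is thus simple, with $q=s\sgn\epsilon$. The background dominates at $\epsilon=\pm\epsilon_0$, where $n=\nu_B$, and the resonance dominates at $\epsilon=0$, where $n=\nu$. Applying Eq.~(\ref{eq:sum}) to each half of the window proves (b).

Both parts cover broad classes of amplitudes. For an elastic resonance, $r=1$ and $B=T_0$. Since $m_\nu\ge1$, the hypothesis of (a) then holds for every constant $S$ wave with $0<|T_0|<1$. If the $S$ wave is also elastic, the requirement $d\sigma/d\Omega>0$ is automatic for $\nu\ne-1,-2$. Indeed, $F_+=F_-=0$ needs a real $\Phi_\nu$, and Eq.~(\ref{eq:zero}) with $\im(1/T_0)=-1$ then needs $\Phi_\nu=-1$. This is excluded by (P1) for $d_\nu\ge3$, and directly for $\Phi_1=2\cos\theta+i\sin\theta$.

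For (b), (P1) gives the first condition in Eq.~(\ref{eq:cond}) when $|B|^2\le d_\nu/32$. Property (P2) gives the second when $|\partial_\theta\ln B|\le l/8$, since $L$ then lies in the open disc of radius $\frac78c_\nu$ around $ic_\nu\sgn\nu$. For a fixed $r(W)$ and \textit{any} fixed smooth nonvanishing background, both hold for all sufficiently large $J$. The remaining conditions are met by choosing $\epsilon_0>\max|G|$ and then a sufficiently small Breit-Wigner width, because $|\partial_\epsilon\ln B|=\frac{\Gamma}{2}|\partial_W\ln B|$.

\begin{table}[b]
\begin{tabular}{c||c|c|c|c|c|c}
$J^P$&$1/2^+$&$3/2^+$&$3/2^-$&$5/2^-$&$5/2^+$&$7/2^+$\\
\hline
$\nu$&$-1$&$1$&$-2$&$2$&$-3$&$3$\\
Number of zeros&$2$&$2$&$4$&$4$&$6$&$6$\\
Charge of each zero below $M_R$&$-1$&$+1$&$-1$&$+1$&$-1$&$+1$
\end{tabular}
\caption{Entropy zeros of a $\pi N$ resonance on a constant $S$-wave background, according to Result~2(a).}
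\label{TAB1}
\end{table}

The lowest cases of (a) are listed in Table~\ref{TAB1}. The entropy alone gives $l$, and hence the parity. The charges, which require the phase $\beta$, then give $J$. For a general background, $\nu_B$ is the value of $n$ measured off resonance, and the zeros again determine $\nu$.

%--------------------------------------------------
\subsection{Application to the $\Delta(1232)$ region}
%--------------------------------------------------
For $\nu=1$ on a constant elastic $S$ wave, Eq.~(\ref{eq:zero}) reads
\begin{equation}
\cot\delta_0=\frac{1+2\cos\theta}{\sin\theta},\qquad
\cot\delta_1=-\frac{1+2\cos\theta+3\cos^2\theta}{\sin\theta}.
\end{equation}
For a weak repulsive $S$ wave, the two zeros are at $(\delta_1,|\theta|)\simeq(|\delta_0|/2,\,3|\delta_0|)$ and $(\pi-|\delta_0|/2,\,\pi-|\delta_0|)$. One lies at forward angles far below the peak, and the other at backward angles far above it.

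The physical $\pi^+p$ background is not constant, but we can draw conclusions from four empirical inputs:
\begin{itemize}
\item[(i)] At $W_\Delta\approx1232$~MeV, where $k\approx227$~MeV, the $P_{33}$ wave is elastic and resonant, so $T_1=i$.
\item[(ii)] At this energy, $\sigma_\mathrm{el}\le210$~mb. The measured total cross-section is about $200$~mb~\cite{Pedroni}.
\item[(iii)] At this energy, $\sum_{|\mu|\ge2}d_\mu|T_\mu|\le\frac14$. The empirical $D$-wave phases are of the order of one degree or less, and higher waves are smaller still~\cite{Hoehler,Workman}.
\item[(iv)] Near threshold, $T_0\simeq ak$ with $a\approx-0.086\,M_\pi^{-1}\ne0$~\cite{RS}, and the sum over the other waves is $O(k^3)$.
\end{itemize}
Since $8\pi/k^2=189.6$~mb at $W_\Delta$, inputs (i) and (ii) give $x_1\ge0.9$. Result~1 then yields
\begin{equation}
\langle S_\mathrm{SDM}\rangle_{W_\Delta}\ \ge\ h(0.8)\ >\ 0.72\ln2,
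\end{equation}
with no assumption about the other waves.

The bound $x_1\ge0.9$ also means $\sum_{\mu\ne1}d_\mu|T_\mu|^2\le\frac29$, so $|T_0|+|T_{-1}|\le\frac23$ by the Cauchy-Schwarz inequality. With (iii), we obtain
\begin{equation}
\sum_{\mu\ne1}d_\mu|T_\mu|\le\tfrac{11}{12}<1=m_1|T_1|.
\label{eq:margin}
\end{equation}
Equation~(\ref{eq:dom}) gives $n(W_\Delta)=1$, whereas (iv) gives $n=0$ just above threshold. Provided that $d\sigma/d\Omega>0$, \textit{the entropy must therefore vanish at some point between threshold and the $\Delta(1232)$, although it has no zero at $W_\Delta$ itself.} Isolated zeros in this range have total charge $+1$. Appendix~C shows that the conclusion survives when the point-Coulomb amplitude is included.

The position of this zero can be estimated, although the estimate is not part of the proof. We keep the $S$ and $P$ waves with $T_\mu\simeq\delta_\mu+i\delta_\mu^2$, add the Coulomb term $-2\eta/\theta^2$ with Sommerfeld parameter $\eta$, and expand for small angles. The condition $F=0$ becomes
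\begin{equation}
|\theta|\simeq\frac{\delta_0^2+2\delta_1^2+\delta_{-1}^2}{\delta_1-\delta_{-1}},\qquad
\delta_0+2\delta_1+\delta_{-1}\simeq\frac{2\eta}{\theta^2}.
\end{equation}
With $p=k/M_\pi$, the rounded threshold parameters of Ref.~\cite{RS} give $\delta_0\simeq-0.086p-0.05p^3$, $\delta_1\simeq0.21p^3$, and $\delta_{-1}\simeq-0.04p^3$. For $\eta=0$, the solution is $p\approx0.51$, i.e., $W\approx1.10$~GeV and $|\theta|\approx7^\circ$. For the physical value $\eta\approx0.01$, it moves to $p\approx0.91$, i.e., $W\approx1.14$~GeV and $|\theta|\approx20^\circ$. By Eq.~(\ref{eq:S}), a polarized-target experiment would see this point as $|A_y|=1$.

%--------------------------------------------------
\section{Summary and future perspectives}
%--------------------------------------------------
We have derived model-independent laws for the SDM entropy that Ref.~\cite{Nam} computed in a tree-level model. A dominant partial wave forces the mean entropy toward $\ln2$, and Eq.~(\ref{eq:bound}) is the optimal form of this statement. The entropy vanishes on the flanks of a resonance, where resonance and background are comparable. Under the conditions of Result~2, there are exactly $2|\nu-\nu_B|$ such zeros, and their charges identify the spin and parity. For $\pi^+p$, the mean entropy at the $\Delta(1232)$ exceeds $0.72\ln2$, and a point of complete disentanglement lies below the resonance.

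The exact count requires a resonance that dominates its background at the peak. A sufficiently weak resonance produces no zero, since Eq.~(\ref{eq:zero}) has no solution when $|G|<1$ everywhere. For strongly overlapping resonances, only the sum rule in Eq.~(\ref{eq:sum}) is guaranteed. A natural next step is to evaluate $n(W)$ for the existing partial-wave solutions up to $2$~GeV. Because $n$ is a measurable integer, any disagreement between solutions would single out energies at which spin-rotation measurements can decide between them.

%--------------------------------------------------
\section*{Appendix}
\setcounter{subsection}{0}
%--------------------------------------------------
\subsection{Properties of the partial-wave basis}
%--------------------------------------------------
The recurrences $(1-z^2)P_l'=(l+1)(zP_l-P_{l+1})$ and $P_{l+1}'=(l+1)P_l+zP_l'$ give Minami's relation~\cite{Minami},
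\begin{equation}
\Phi_{-l-1}=e^{-i\theta}\,\Phi_l^*\qquad(l\ge0).
\label{eq:minami}
\end{equation}

\textit{Property (P1).} Since $d_{-l-1}=d_l$ and $\Phi_0=1$, it suffices to treat $\nu=l\ge1$. Following Sonin's method~\cite{Szego}, we set $u_l=l(l+1)P_l^2+(1-z^2)P_l'^2$. Legendre's equation gives $du_l/dz=2zP_l'^2$, so $u_l(0)\le u_l(z)\le l(l+1)$. Hence
\begin{equation}
u_l(0)\le u_l\le|\Phi_l|^2\le\frac{l+1}{l}\,u_l\le(l+1)^2 .
\end{equation}
From $P_l'(0)=lP_{l-1}(0)=-(l+1)P_{l+1}(0)$, the ratio $u_{l+1}(0)/u_l(0)$ is $(l+2)/(l+1)$ for odd $l$ and $(l+1)/l$ for even $l$. With $u_1(0)=1$, induction gives $u_l(0)\ge(l+1)/2$, as required.

\textit{Property (P2).} Legendre's equation also gives
\begin{equation}
\partial_\theta\Phi_l=il\,\Phi_l-ie^{-i\theta}P_l',\qquad\text{so that}\qquad
|\partial_\theta\ln\Phi_l-il|=t_l\equiv\frac{|P_l'|}{|\Phi_l|}.
\end{equation}
Clearly $t_0=0$ and $t_1\le1$. We claim that $t_l<3l/4$ for $l\ge2$. As $t_l$ is even in $z$, we may take $z\ge0$ and $P_l'\neq0$. Put $v=l(l+1)(1-z)/2$. The standard bound $|P_l'|\le l(l+1)/2$ implies $P_l\ge1-v$. For $v\le1$,
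\begin{equation}
l^2\sin^2\theta=\frac{4vl}{l+1}\left[1-\frac{v}{l(l+1)}\right]\ge\frac{20v}{9},
\end{equation}
and therefore
\begin{equation}
\frac{l^2}{t_l^2}=\frac{l^2(l+1)^2P_l^2}{P_l'^2}+l^2\sin^2\theta\ \ge\ 4(1-v)^2+\frac{20v}{9}\ \ge\ \frac{155}{81}>\frac{16}{9}.
\end{equation}
For $v>1$, the term $l^2\sin^2\theta$ alone is at least $20/9$, because it increases with $v$ while $z\ge0$. This proves the claim, and hence (P2) with $c_\nu=l$ for $\nu\ge2$.

For $\nu=-l$, Eq.~(\ref{eq:minami}) gives $|\partial_\theta\ln\Phi_{-l}+il|=t_{l-1}<3l/4$. For $\nu=1$, we have $\partial_\theta\ln\Phi_1=i(3e^{2i\theta}-1)/(3e^{2i\theta}+1)$. Its distance from $5i/4$ is $3/4<15/16$, so $c_1=5/4$ works.

\textit{Property (P3).} For $\nu\ne0$, (P2) shows that $\partial_\theta\arg\Phi_\nu$ has the sign of $\nu$ everywhere. The real part $d_\nu P_l(\cos\theta)$ has exactly $2l$ zeros per period, so the phase changes by $2\pi\nu$.

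%--------------------------------------------------
\subsection{Optimality under elastic unitarity}
%--------------------------------------------------
We first construct functions with a prescribed entropy and then approximate them by unitary amplitudes. We use the norm $\|X\|^2=\overline{|X|^2}$. Fix $\nu$, $x\in[\frac12,1)$, and $\alpha\in[0,\pi/2]$, and let $t=\sqrt{(1-x)/x}$. For $j=1,2,\dots$, define
\begin{equation}
K_j=t\,s_j(\theta)\,(i\cos\alpha\,\sgn\theta-\sin\alpha)\,\Phi_\nu,\qquad
s_j=\sgn\sin(j|\theta|),\qquad Q_j=i\Phi_\nu+K_j .
\end{equation}
Then $|Q_j|^2=|\Phi_\nu|^2(1+t^2+2ts_j\cos\alpha\,\sgn\theta)$. At almost every angle, $Q_j$ thus has $|A_y|=2t\cos\alpha/(1+t^2)$, and its entropy is
\begin{equation}
S_\alpha=h\!\left(\tfrac12+\sqrt{x(1-x)}\,\cos\alpha\right).
\end{equation}

Expand $K_j=\sum_\mu\kappa_{j\mu}\Phi_\mu$. The coefficients are real because $K_j(-\theta)=K_j(\theta)^*$, and $\sum_\mu d_\mu\kappa_{j\mu}^2=t^2d_\nu$. The square waves $s_j$ tend weakly to zero, so $\kappa_{j\mu}\to0$ for each $\mu$. Together with $\kappa_{j\mu}^2\le t^2d_\nu/d_\mu$, this gives $\sup_\mu|\kappa_{j\mu}|\to0$.

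We now remove the term $\mu=\nu$, discard a tail of norm below $1/j$, and rescale the remaining finitely many coefficients to restore $\sum_\mu d_\mu\tilde\kappa_{j\mu}^2=t^2d_\nu$. This changes $K_j$ by $o(1)$ in norm and preserves $\sup_\mu|\tilde\kappa_{j\mu}|\to0$. For large $j$, we define an elastic unitary amplitude $F_j$ by
\begin{equation}
\delta_\nu=\pi/2,\qquad \delta_\mu=\arcsin\tilde\kappa_{j\mu}\quad(\mu\ne\nu).
\end{equation}
It has $x_\nu=1/(1+t^2)=x$ exactly. Since $|T_\mu-\tilde\kappa_{j\mu}|\le|\delta_\mu\tilde\kappa_{j\mu}|$ for $\mu\ne\nu$, we obtain $\|F_j-Q_j\|\to0$.

Finally, $\Psi(F_+,F_-)=I\,S_\mathrm{SDM}$ is continuous on $\mathbb{C}^2$ and homogeneous of degree two. For each $\gamma>0$, there is therefore a constant $c$ such that
\begin{equation}
|\Psi(\bm a+\bm b)-\Psi(\bm a)|\le\gamma|\bm a|^2+c|\bm b|^2\qquad(\bm a,\bm b\in\mathbb{C}^2).
\end{equation}
This follows from uniform continuity near the unit sphere when $|\bm b|/|\bm a|$ is small, and from $0\le\Psi\le I\ln2$ otherwise. We integrate over angles, let $j\to\infty$, and then let $\gamma\to0$. Since $\|F_j\|^2=\|Q_j\|^2=d_\nu/x$, the mean entropy of $F_j$ tends to $S_\alpha$. As $\alpha$ varies, $S_\alpha$ covers the whole interval in Eq.~(\ref{eq:bound}).

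%--------------------------------------------------
\subsection{Coulomb interaction}
%--------------------------------------------------
We add the spin-independent point-Coulomb amplitude and apply inputs (i)--(iii) to the Coulomb-modified nuclear waves. After the $P$-wave Coulomb phase is factored out, the amplitude is $F_N+F_C$, where
\begin{equation}
F_C=-\frac{\eta}{2y}\exp\left(-i\eta\ln y-2i\arctan\eta\right),\qquad y=\sin^2\frac{\theta}{2},
\end{equation}
and $F_N$ is the series in Eq.~(\ref{eq:F}) with pure phases attached to the waves with $l\ne1$. Since $F_C$ is even in $\theta$, on any interval $[0,\theta_0]$ where $|F_C|>|F_N(\pm\theta)|$ we have
\begin{equation}
\beta(\theta)=\mathrm{Arg}\left[1+\frac{F_N(\theta)}{F_C(\theta)}\right]-\mathrm{Arg}\left[1+\frac{F_N(-\theta)}{F_C(\theta)}\right],
\label{eq:betaC}
\end{equation}
with principal values. Moreover, $\rho_{14}\to\frac12$ as $\theta\to0$. Thus $n(W)$, defined through $\beta$, is still an integer and obeys Eq.~(\ref{eq:sum}).

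Near threshold, $|F_C|\ge\eta/2\to\infty$ while $F_N\to0$. Equation~(\ref{eq:betaC}) then holds up to $\theta=\pi$ and gives $n=0$.

At $W_\Delta$, we have $\eta<0.01$. By Eq.~(\ref{eq:margin}), $|F_N-i\Phi_1|\le\frac{11}{12}$, so $\frac1{12}\le|F_N|<3$. Let $\tilde F_C$ be $F_C$ with $y$ replaced by $\max(y,\eta/6)$. Both functions have modulus at least $3$ for $y\le\eta/6$. By Eq.~(\ref{eq:betaC}), they give the same $\beta$ at $y=\eta/6$, and hence the same $n$. Furthermore,
\begin{align}
|\theta|\le\pi/4:&\qquad |\im\tilde F_C|\le3\eta\ln(6/\eta)<0.2<\sqrt2-\tfrac{11}{12}\le\im F_N,\\
|\theta|\ge\pi/4:&\qquad |\tilde F_C|\le\frac{\eta}{2\sin^2(\pi/8)}<0.04<|F_N| .
\end{align}
It follows that $F_N+\lambda\tilde F_C$ has no zero for $0\le\lambda\le1$. Its winding number is therefore that of $F_N$, and $n(W_\Delta)=1$ as before.

%--------------------------------------------------
\end{document}
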